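\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\baselinestretch}{1.2}
\begin{document}

\title[Geometric Thickness and Maximum Degree]{The Exponent of Geometric Thickness\\ for Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{geometric thickness} of a graph is the least number of crossing-free layers needed in a straight line drawing of it. Bar\'at, Matou\v{s}ek and Wood proved that for $\Delta\geq9$ some $\Delta$-regular $n$-vertex graphs have geometric thickness at least $c\sqrt{\Delta}\,n^{1/2-4/\Delta-\epsilon}$, and left open whether it is bounded for $5\leq\Delta\leq8$. We prove that for every $\Delta\geq5$, almost all $\Delta$-regular graphs have geometric thickness at least $c\sqrt{\Delta}\,n^{1/2-1/(\Delta-2)}$. This exponent is optimal. For fixed $\Delta$ we prove an upper bound, valid for all graphs of maximum degree $\Delta$, that matches within a constant factor if $\Delta$ is even and within a factor $2^{O(\sqrt{\log n})}$ if $\Delta$ is odd. The methods also improve Malitz's lower bound on book thickness, and determine the maximum queue-number of bounded-degree graphs within a constant factor.
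\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

All graphs are finite and simple. In a \emph{geometric drawing} of a graph, the vertices are distinct points of the plane, and each edge is a line segment containing no vertex other than its ends. A set of edges is \emph{plane} if its members meet only at common ends. The \emph{geometric thickness} of $G$, introduced by Kainen \cite{Kainen}, is the least $t$ for which some geometric drawing of $G$ splits into $t$ plane sets, called \emph{layers}.

How large can this parameter be for an $n$-vertex graph of maximum degree $\Delta$? For $\Delta\leq4$ two layers suffice, by a theorem of Duncan, Eppstein and Kobourov \cite{DEK}. Answering a question of Eppstein \cite{Eppstein}, Bar\'at, Matou\v{s}ek and Wood \cite{BMW} showed that $c\sqrt{\Delta}\,n^{1/2-4/\Delta-\epsilon}$ layers are sometimes needed when $\Delta\geq9$. To our knowledge this bound has not been improved (see the account in \cite{JRRS}), boundedness has remained open for $5\leq\Delta\leq8$, and the best upper bound has been the $O(\sqrt{\Delta n})$ of Malitz \cite{Malitz}. We determine the correct exponent for every $\Delta\geq5$.

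\begin{theorem}
\label{thm:Lower}
There are absolute constants $c,c_0>0$ with the following property. If $\Delta\geq5$, $n\geq c_0\Delta$ and $\Delta n$ is even, then all but at most a $2^{-n}$ fraction of the labelled $\Delta$-regular $n$-vertex graphs have geometric thickness at least
$$c\sqrt{\Delta}\,n^{1/2-1/(\Delta-2)}.$$
\end{theorem}

\begin{theorem}
\label{thm:Upper}
Fix $\Delta\geq5$. Every $n$-vertex graph of maximum degree at most $\Delta$ has geometric thickness at most
$$\begin{cases}
O\big(n^{1/2-1/(\Delta-2)}\big)&\text{if $\Delta$ is even},\\
n^{1/2-1/(\Delta-2)}\,2^{O(\sqrt{\log n})}&\text{if $\Delta$ is odd}.
\end{cases}$$
\end{theorem}

In particular, graphs of maximum degree $\Delta$ have bounded geometric thickness if and only if $\Delta\leq4$. The maximum is $n^{1/6+o(1)}$ for $\Delta=5$ and $\Theta(n^{1/4})$ for $\Delta=6$. For $\Delta=9$ the exponent $1/18$ of \cite{BMW} becomes $5/14$. We have not been able to remove the subpolynomial factor for odd $\Delta$.

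Like \cite{BMW}, we prove the lower bound by showing that there are too few graphs of small geometric thickness. The count in \cite{BMW} runs over all $n^{4n+o(n)}$ order types of $n$ points. Ours locates each vertex only within the layers that it meets, and with $t$ layers this costs about $(n/t)^{2n}$. The exponent $1/2-1/(\Delta-2)$ also occurs, up to an $o(1)$ term, in the lower bound of Pach and P\'alv\"olgyi \cite{PP} on slope-number. Slope-number is at least geometric thickness, so their result gives no lower bound here.

Our arguments apply to two related parameters. Given a linear order of the vertices, a \emph{stack} is a set of edges with no two edges $ab,cd$ such that $a<c<b<d$, and a \emph{queue} is a set with no two edges $ab,cd$ such that $a<c<d<b$. The \emph{book thickness} and \emph{queue-number} are the least numbers of stacks and of queues, respectively, that cover the edges in some order. Malitz \cite{Malitz} and Wood \cite{Wood} proved the lower bound $c\sqrt{\Delta}\,n^{1/2-1/\Delta}$ for these respective parameters. Eppstein et al.\ \cite{EHMNSW} ask to close the gap between Malitz's bound and $O(\sqrt n)$.

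\begin{theorem}
\label{thm:Linear}
If $\Delta\geq3$, $n\geq c_0\Delta$ and $\Delta n$ is even, then some $\Delta$-regular $n$-vertex graph has both book thickness and queue-number at least $c\sqrt{\Delta}\,n^{1/2-1/(2\Delta-2)}$. For fixed $\Delta\geq3$, every $n$-vertex graph of maximum degree at most $\Delta$ has queue-number $O(n^{1/2-1/(2\Delta-2)})$.
\end{theorem}

Section~\ref{sec:Tools} lists the results that we quote. The lower bounds are proved in Section~\ref{sec:Lower}. Section~\ref{sec:Drawing} reduces Theorem~\ref{thm:Upper} to a problem about linear orders, which is solved for even $\Delta$ in Section~\ref{sec:Even} and for odd $\Delta$ in Section~\ref{sec:Odd}.

\section{Tools}
\label{sec:Tools}

Write $[n]=\{1,\dots,n\}$. Logarithms are binary. The first two lemmas are the tools used in \cite{BMW}.

\begin{lemma}[Milnor--Thom theorem, in the form of \cite{PR}]
\label{lem:Signs}
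Let $t\geq d\geq2$. A system of at most $t$ real polynomials of degree at most $D$ in $d$ variables has at most $(50Dt/d)^d$ sign patterns.
\end{lemma}

\begin{lemma}[{see \cite[Lemma~2]{BMW}}]
\label{lem:Regular}
There is an absolute constant $c_0$ such that if $n\geq c_0\Delta$ and $\Delta n$ is even, then there are at least $(n/3\Delta)^{\Delta n/2}$ labelled $\Delta$-regular $n$-vertex graphs.
\end{lemma}

Alon and Capalbo covered every edge of a graph twice by so-called thin subgraphs, each of which embeds in the fourth power of a path. We need their result in the following form, which also appears in \cite{HPP}.

\begin{lemma}[\cite{AC}]
\label{lem:AC}
Let $H$ have $n$ vertices and maximum degree at most $k$, where $k\geq2$. Then there are spanning subgraphs $H_1,\dots,H_k$ and bijections $\sigma_1,\dots,\sigma_k\colon V(H)\to[n]$ such that every edge lies in exactly two of the $H_i$, and $|\sigma_i(u)-\sigma_i(v)|\leq4$ for every edge $uv$ of $H_i$.
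\end{lemma}

\begin{lemma}
\label{lem:Chernoff}
Let $Z$ be a sum of indicator variables, each a function of a subset of some family of independent random variables. Suppose that each of these subsets meets fewer than $\Lambda$ of the others. Then $\Pr[Z>6\,\E Z+\Lambda h]\leq\Lambda2^{-h}$ for all $h>0$.
\end{lemma}

\begin{proof}
Greedily split $Z$ into $\Lambda$ sums $Z'$ of independent indicators. Apply to each the Chernoff bound $\Pr[Z'\geq z]\leq2^{-z}$, valid for $z\geq6\,\E Z'$ \cite[Theorem~4.4]{MU}.
\end{proof}

\section{The Lower Bound: Proof of Theorem~\ref{thm:Lower}}
\label{sec:Lower}

In this section $C$ denotes an absolute constant that may change from line to line. Fix a triangle in the plane. A \emph{placement} puts the elements of $[n]$ at distinct interior points, with no three of the $n+3$ points (corners included) collinear. Given a placement, a \emph{triangulation of $V\subseteq[n]$} is a straight line triangulation whose vertices are $V$ and the three corners. We remember only its set of faces, each as a counterclockwise triple of labels.

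\begin{lemma}
\label{lem:Count}
Let $s,\Delta\geq1$. Let $V_1,\dots,V_r\subseteq[n]$ have size at most $s$, with each element of $[n]$ in at most $\Delta$ of them. Then there are at most $C^{\Delta n}s^{2n}$ tuples $(T_1,\dots,T_r)$ such that, in some common placement, each $T_i$ is a triangulation of $V_i$.
\end{lemma}

In a known placement, the triangulations relevant to one vertex cut the plane into $O(\Delta^2s^2)$ regions. The difficulty is that the placement is not known. We show that a reference placement agreeing with ours on a sample is adequate for half of the vertices, and recurse on the other half. The proof uses the point location hierarchy of Kirkpatrick \cite{Kirkpatrick} and the $\epsilon$-net idea of Haussler and Welzl \cite{HW}.

\begin{proof}
In a triangulation with $\nu\geq1$ inner vertices, their degrees sum to at most $6\nu$. So there is an independent set of at least $\nu/24$ inner vertices of degree at most $11$. Deleting such a vertex leaves a polygonal \emph{hole}, which we retriangulate with at most $9$ triangles. Repeatedly deleting such sets gives triangulations $T_i=T_i^0,T_i^1,\dots$ of sets $V_i=V_i^0\supseteq V_i^1\supseteq\cdots$ with
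$$\sum_i|V_i^j|\leq w_j:=(23/24)^j\Delta n .$$
The sets $V_i^j$ are determined by listing, for each pair $(v,i)$ with $v\in V_i$, the number of $j$ with $v\in V_i^j$. These positive integers sum to at most $24\Delta n$, so there are at most $2^{24\Delta n}$ possibilities. We may therefore regard all the sets $V_i^j$ as fixed. Put $W_j=\bigcup_iV_i^j$.

A \emph{system} is a placement together with triangulations $T_i^j$ of the sets $V_i^j$ obtained as above. For $W_j\subseteq U\subseteq[n]$, the \emph{$(j,U)$-record} of a system consists of
\begin{itemize}
\item the triangulations $T_1^j,\dots,T_r^j$, and
\item for each $v\in U$, the list $\tau(v)$ giving the face of $T_i^j$ that contains $v$, for each $i$ with $v\in V_i\setminus V_i^j$.
\end{itemize}
For $|W_j|\leq N\leq n$, let $A(j,N)$ be the maximum, over such $U$ of size $N$, of the number of $(j,U)$-records. We need to bound $A(0,n)$. Note that $A(j,N)=1$ if $w_j<1$.

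\medskip\noindent\emph{Claim 1. $A(j,N)\leq C^{w_j}(C\Delta)^{2N}A(j+1,N)$ whenever $N\geq|W_j|$.}

Fix $U\supseteq W_j$ and a $(j+1,U)$-record. The hole of a vertex $v\in V_i^j\setminus V_i^{j+1}$ consists of at most $9$ faces of $T_i^{j+1}$. These are connected in the dual graph and include the face recorded for $v$, so there are at most $C$ choices for the hole. The holes determine the $T_i^j$, which thus have at most $C^{w_j}$ possibilities.

Fix one, and let $u\in U\cap V_i\setminus V_i^j$. The face of $T_i^{j+1}$ containing $u$ is either a face of $T_i^j$ or part of a hole. In the second case, the face of $T_i^j$ containing $u$ is determined by the orientation of $u$ with respect to at most $22$ known edges. Altogether we need the signs of at most $22\Delta N$ polynomials of degree at most $2$ in the $2N$ coordinates of $U$. The claim follows from Lemma~\ref{lem:Signs}.

\medskip\noindent\emph{Claim 2. Let $\delta=c_1/\Delta$, where $c_1>0$ is a small absolute constant. If $1\leq w_j\leq\delta N$, then $A(j,N)\leq(C\Delta s)^{2\lceil N/2\rceil}A(j,\lfloor N/2\rfloor)$.}

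For every set $U_0\supseteq W_j$ and every $(j,U_0)$-record, choose in advance one system having that record, and call its placement the \emph{reference placement} of the record.

Now fix $U\supseteq W_j$ of size $N$, and consider a system and its $(j,U)$-record. A placement $\phi$ is \emph{admissible} if it belongs to some system with the same $T_1^j,\dots,T_r^j$. It \emph{blocks} $v\in U\setminus W_j$ if the open triangles in $\tau(v)$, with their vertices positioned by $\phi$, have no common point.

After homogenising, the existence of a common point is the solvability of at most $3\Delta+1$ strict linear inequalities in three unknowns. By Gordan's theorem and Cramer's rule, this depends only on the signs of the minors of the coefficient matrix. These minors are $O(\Delta^3)$ polynomials of degree at most $6$ in the coordinates of $\phi(W_j)$. Apply Lemma~\ref{lem:Signs} with $d=2\lfloor\delta N\rfloor$, adding dummy variables if necessary. As $\phi$ ranges over the admissible placements, the set of blocked vertices takes at most
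$$(C\Delta^3/\delta)^{2\delta N}\leq e^{N/100}$$
values, provided that $c_1$ is small.

Form $S\subseteq U\setminus W_j$ by taking each element independently with probability $1/8$. Then $|S|\leq N/4$ with probability at least $1/2$. The probability that $S$ misses one of the blocked sets of size greater than $N/8$ is at most $e^{N/100-N/64}$, which is less than $1/2$ because $N\geq1/\delta\geq1/c_1$. Hence there is a set $S$ of size at most $N/4$ such that every admissible placement that blocks no vertex of $S$ blocks at most $N/8$ vertices.

Let $\phi$ be the reference placement of the $(j,W_j\cup S)$-record of our system. It is admissible. It blocks no $v\in S$, since $\phi(v)$ lies in every triangle of $\tau(v)$. So some $U'\subseteq U$ of size $\lfloor N/2\rfloor$ contains $W_j$, $S$ and all the vertices blocked by $\phi$.

To describe the $(j,U)$-record, first give $S$, $U'$ and the $(j,U')$-record. There are at most $4^NA(j,\lfloor N/2\rfloor)$ possibilities, and this information determines $\phi$ and the $T_i^j$. For $v\in U\setminus U'$, draw the triangulations $T_i^j$ with $v\in V_i$ according to $\phi$, and extend their at most $\Delta(3s+3)$ edges to lines. Since $v$ is not blocked, some region of this line arrangement lies in every triangle of $\tau(v)$. That region determines $\tau(v)$, and there are $O(\Delta^2s^2)$ regions. This proves the claim.

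\medskip
Let $j_0=O(\log2\Delta)$ be least with $w_{j_0}\leq\delta n/2$, and put $j_h=j_0+17h$ and $N_h=\lfloor n/2^h\rfloor$. As $(23/24)^{17}<1/2$, we have $w_{j_h}\leq\delta n/2^{h+1}\leq\delta N_h$ whenever $w_{j_h}\geq1$. Apply Claim~1 $j_0$ times with $N=n$. Then, for $h=0,1,\dots$ while $w_{j_h}\geq1$, apply Claim~2 once with $N=N_h$, and Claim~1 seventeen times with $N=N_{h+1}$. Both $\sum_h\lceil N_h/2\rceil$ and $\sum_hN_{h+1}$ are at most $n$, so
$$A(0,n)\leq C^{24\Delta n}\,(C\Delta)^{(2j_0+34)n}\,(C\Delta s)^{2n}.$$
The lemma follows because $\log^2(2\Delta)=O(\Delta)$.
\end{proof}

Any geometric drawing can be perturbed and scaled into a placement without creating crossings. A layer whose edges have their ends in $V_i$ extends to a triangulation of $V_i$, and is then one of at most $2^{3|V_i|}$ subsets of the edges between inner vertices. So the bound $C^{\Delta n}s^{2n}$ also holds for tuples of layers on $V_1,\dots,V_r$. Taking every $V_i=[n]$ improves the bound $472^{kn}n^{4n+o(n)}$ of \cite{BMW}.

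\begin{corollary}
At most $C^{kn}n^{2n}$ labelled $n$-vertex graphs have geometric thickness at most $k$.\qed
\end{corollary}

For $k\geq2$ the factor $n^{2n}$ is necessary, by \cite{DEK} and Lemma~\ref{lem:Regular} with $\Delta=4$.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Let $t$ be an integer with $\Delta\leq t\leq n$, and consider a $\Delta$-regular graph on $[n]$ drawn with $t$ layers. By splitting the large layers, we obtain $2t$ layers (some perhaps empty), each with at most $\lceil\Delta n/2t\rceil$ edges. Let $V_i$ be the set of ends of the edges in layer $i$. Then $|V_i|\leq s:=2\Delta n/t$. Each vertex lies in at most $\Delta$ of these sets, so there are at most $(2et/\Delta)^{\Delta n}$ choices for $V_1,\dots,V_{2t}$. Hence the number of $\Delta$-regular graphs on $[n]$ with geometric thickness at most $t$ is at most
\begin{equation}
\label{eq:Count}
\left(\frac{Ct}{\Delta}\right)^{\Delta n}\left(\frac nt\right)^{2n}.
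\end{equation}
By Lemma~\ref{lem:Regular}, their proportion among all $\Delta$-regular graphs is at most
$$\left(C^\Delta\,t^{\Delta-2}\,\Delta^{-\Delta/2}\,n^{2-\Delta/2}\right)^n.$$
For $t=\lfloor c_2\sqrt\Delta\,n^{1/2-1/(\Delta-2)}\rfloor$ this is at most $(C^\Delta c_2^{\Delta-2})^n\leq2^{-n}$, if $c_2$ is a small absolute constant. If this value of $t$ is less than $\Delta$, we use instead that every $\Delta$-regular graph needs more than $\Delta/6$ layers, by Euler's formula. The theorem follows with $c=c_2/6$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:Linear}]
Define $V_1,\dots,V_{2t}$ and $s$ as above, with stacks or queues as layers. View the vertices as points on a line. The orders induced on the $V_i$ are given by the signs of at most $\Delta sn$ linear forms in $n$ variables, so they have at most $(50\Delta s)^n$ possibilities. A stack or queue on an ordered set is determined by the numbers of left and right neighbours of each vertex. Over all layers these are at most $2\Delta n$ nonnegative integers with sum $\Delta n$, giving at most $2^{3\Delta n}$ choices. So \eqref{eq:Count} holds with $(n/t)^n$ in place of $(n/t)^{2n}$. The proportion of graphs for which either parameter is at most $t$ is then at most $(C^\Delta t^{\Delta-1}\Delta^{-\Delta/2}n^{1-\Delta/2})^n$, and we conclude as before.
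\end{proof}

\section{From Orders to Drawings}
\label{sec:Drawing}

From now on the maximum degree is fixed, implied constants may depend on it, and $n$ is large.

Consider an indexed family of pairs $(X_e,Y_e)$ of elements of a linearly ordered set. Write $e\prec f$ if $X_e<X_f$ and $Y_e<Y_f$. The \emph{width} of the family is the largest size of an antichain of this partial order. By Dilworth's theorem, a family of width $w$ is a union of $w$ chains. The width of a union is at most the sum of the widths.

An $n$-vertex graph of maximum degree at most $\Delta$ is a subgraph of a $\Delta$-regular graph with at most $2^\Delta n$ vertices: repeatedly take two copies, and join the two copies of each vertex of degree less than $\Delta$. So let $G$ be $\Delta$-regular, and put $k=\lfloor\Delta/2\rfloor$. Fix a colouring $\chi\colon V(G)\to[\Delta^2+1]$ in which vertices at distance one or two have different colours, and orient each edge towards its end of larger colour. Sort the half-edges at each vertex by the colour of the opposite end. Call the first $k$ of them \emph{low} and the last $k$ \emph{high}. If $\Delta$ is odd, the remaining one is \emph{middle}.

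Given real numbers $x_v,y_v$ for each vertex $v$, define the \emph{key} of a half-edge at $v$ to be
$$x_v\ \text{ if it is high},\qquad y_v\ \text{ if it is low},\qquad x_v+y_v\ \text{ if it is middle}.$$
Each edge now has an ordered pair of keys.

\begin{lemma}
\label{lem:Draw}
If the pairs of keys have width $w$, then $G$ has geometric thickness $O(w)$.
\end{lemma}

As in \cite{DEK}, each of the two coordinates of a vertex serves half of its edges. To arrange this for every $\Delta$, we cluster the vertices around points with rapidly growing coordinates, in the spirit of the stretched point sets of \cite{BMN}.

\begin{proof}
If $\Delta$ is odd, let $\theta_v$ be the colour of the middle neighbour of $v$. Otherwise let $\theta_v$ be $\frac12$ plus the colour of its last low neighbour. For large $T$, put
$$z_i=(T^i,T^{2i}),\qquad d_v=\big(-T^{-\theta_v}x_v,\;y_v-T^{\chi(v)-\theta_v}x_v\big),$$
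and place $v$ at $z_{\chi(v)}+\epsilon d_v$, where $\epsilon>0$ is small in terms of $T$.

Divide the oriented edges $uv$ into $O(1)$ classes according to $(\chi(u),\chi(v),\theta_u,\theta_v)$, and consider the class $(i,j,\theta,\theta')$. The linear form $\pi(a,b)=b-(T^i+T^j)a$ satisfies $\pi(z_i)=\pi(z_j)$, and
$$\pi(d_u)=y_u+T^{j-\theta}x_u,\qquad\pi(d_v)=y_v+T^{i-\theta'}x_v.$$
The half-edge at $u$ is high, middle or low according as $j>\theta$, $j=\theta$ or $j<\theta$, and similarly at $v$. Hence, for large $T$, whenever $uv\prec u'v'$ in this class we have $\pi(d_u)<\pi(d_{u'})$ and $\pi(d_v)<\pi(d_{v'})$.

Apply the affine bijection $(a,b)\mapsto\big(a,(\pi(a,b)-\pi(z_i))/\epsilon\big)$. As $\epsilon\to0$, the image of the edge $uv$ tends to the segment from $(T^i,\pi(d_u))$ to $(T^j,\pi(d_v))$. This lies strictly below the corresponding segment for $u'v'$. So for small $\epsilon$, each chain in each class consists of pairwise disjoint segments. This remains true after a small perturbation into general position. Each class is a union of at most $w$ chains.
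\end{proof}

Our keys will be built from random strings. Identify $\Z_q$ with $\{0,\dots,q-1\}$, and order $\Z_q^\ell$ lexicographically. A \emph{cell} is a pair $(X,Y)$ of strings in $\Z_q^\ell$. Its \emph{past} at position $p$ consists of the digits of both strings before position $p$. A random cell is \emph{balanced} if for every $p$, conditional on the past at $p$, the pairs $(X_p,Y_p)$ and $(X_p+1,Y_p+1)$ have the same distribution on $\Z_q^2$.

\begin{lemma}
\label{lem:Cells}
Let $\A$ be an antichain of distinct cells.
\begin{enumerate}
\item[(a)] A balanced random cell lies in $\A$ with probability at most $(2/q)^\ell$.
\item[(b)] Suppose that for each $p$, among the cells of $\A$ with any given past at $p$, the difference $Y_p-X_p\in\Z_q$ takes at most $b_p$ values. Then $|\A|\leq2^\ell b_1\cdots b_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(X_p,Y_p)$ that follow a given past in $\A$ form an antichain in $\{0,\dots,q-1\}^2$. The $q$ pairs with a given difference modulo $q$ form at most two chains, so at most two of them follow this past. Thus there are at most $2b_p$ continuations in (b), and in (a) the continuations have total conditional probability at most $2/q$. Multiply over all $p$.
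\end{proof}

\section{Even Degree: Proof of Theorem~\ref{thm:Upper}}
\label{sec:Even}

The next proof follows the plan by which Alon and Capalbo \cite{AC} construct universal graphs: each order from Lemma~\ref{lem:AC} supplies one coordinate through a random walk. Their walks are on expanders. Ours are on a cyclic group, where the steps are compatible with a linear order.

\begin{lemma}
\label{lem:Order}
Fix $k\geq3$. Every $n$-vertex graph $H$ of maximum degree at most $k$ has a vertex order in which the family of arcs $(u,v)$, for $uv\in E(H)$, has width $O(n^{(k-2)/(2k-2)})$.
\end{lemma}

\begin{proof}
Let $q=\lceil n^{1/(4k-4)}\rceil$, $N=q^2$ and $L=2q$. Then $n\leq N^{2k-2}=O(n)$, and we aim for width $O(N^{k-2})$.

Define a random map $f\colon\{0,1,2,\dots\}\to\Z_N$ as follows. The values $f(0),f(L),f(2L),\dots$ are independent and uniform. Write $f((h+1)L)-f(hL)-L\equiv a+bq\pmod N$ with $0\leq a,b<q$. Then walk from $f(hL)$ to $f((h+1)L)$ by $a$ steps of size $2$, then $b$ steps of size $q+1$, then $L-a-b$ steps of size $1$. Call the intervals $[hL,(h+1)L)$ \emph{blocks}. We use four properties:
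\begin{itemize}
\item $f$ and $f+1$ have the same distribution;
\item on each block, $f$ depends only on $f(hL)$ and $f((h+1)L)$;
\item on each block, $f$ takes each value at most twice, since the steps are positive and sum to less than $2N$;
\item if $|z-z'|\leq4$, then $f(z)-f(z')$ lies in a fixed set of size $O(1)$.
\end{itemize}

Take $H_i$ and $\sigma_i$ from Lemma~\ref{lem:AC}, and independent copies $f_1,\dots,f_k$ of $f$. Put $g_i=f_i\circ\sigma_i$, and order the vertices lexicographically by the distinct integer vectors
$$\big(g_1(v),\dots,g_k(v),\sigma_k(v)\big).$$
It suffices to bound the width of the arcs of $H_i\cap H_j$ for each $i<j$.

Suppose that $j=k$. The difference between the vectors at the two ends of an arc has three coordinates with $O(1)$ possible values, and $k-2$ coordinates with fewer than $2N$ possible values. Arcs with the same difference form a chain, so the width is $O(N^{k-2})$.

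Now suppose that $j<k$. We show that the width is $O(N^{k-2})$ with probability $1-o(1)$. The first $k-1$ coordinates of the two ends of an arc form a balanced random cell over $\Z_N$. Let $\lambda(\gamma)$ be the number of arcs of $H_i\cap H_j$ with cell $\gamma$. With probability $1-o(1)$, the maps $f_1,\dots,f_{k-1}$ satisfy the following.
\begin{enumerate}
\item[(i)] $\lambda(\gamma)\leq6\,\E\lambda(\gamma)+O(N^2)$ for every cell $\gamma$.
\item[(ii)] For every block $I$, the map $g_1$ takes each value fewer than $16k$ times on $\sigma_k^{-1}(I)$.
\end{enumerate}
For (i), apply Lemma~\ref{lem:Chernoff} to each of the $N^{2k-2}$ cells, with $\Lambda=O(L)$ and $h=N$. If (ii) fails, then $\sigma_k^{-1}(I)$ contains $4k$ vertices with equal values of $g_1$ whose images under $\sigma_1$ lie in distinct, pairwise non-consecutive blocks. The values of $g_1$ at vertices so placed are independent and uniform. So (ii) fails with probability at most $nL^{4k}N^{1-4k}=O(q^{-2})$.

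Fix such $f_1,\dots,f_{k-1}$, and expose $f_k$. Every antichain in $\{0,\dots,N-1\}^2$ is contained in a \emph{staircase}, meaning a monotone lattice path from $(0,N-1)$ to $(N-1,0)$. There are fewer than $4^N$ staircases, and each is an antichain. By Lemma~\ref{lem:Cells}(a), the point $(g_k(u),g_k(v))$ lies on a given staircase with probability at most $2/N$. By (ii), for each cell $\gamma$ and block $I$, only $O(1)$ arcs with cell $\gamma$ have an end in $\sigma_k^{-1}(I)$. So Lemma~\ref{lem:Chernoff} applies to each cell and staircase with $\Lambda=O(1)$ and $h=3N$. With probability $1-o(1)$, therefore, every antichain of arcs has at most $12\lambda(\gamma)/N+O(N)$ members in each cell $\gamma$.

The cells met by an antichain of arcs of $H_i\cap H_j$ form an antichain $\A$. Lemma~\ref{lem:Cells} gives
$$|\A|=O(N^{k-3})\qquad\text{and}\qquad\sum_{\gamma\in\A}\E\lambda(\gamma)\leq kn(2/N)^{k-1}=O(N^{k-1}).$$
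By (i), $\sum_{\gamma\in\A}\lambda(\gamma)=O(N^{k-1})$. Hence the antichain has at most $\sum_{\gamma\in\A}\big(12\lambda(\gamma)/N+O(N)\big)=O(N^{k-2})$ arcs.
\end{proof}

A chain of arcs $(u,v)$ with $u<v$ is a queue, so Lemma~\ref{lem:Order} completes the proof of Theorem~\ref{thm:Linear}. We do not know whether the exponent in Theorem~\ref{thm:Linear} is also optimal for book thickness.

\begin{proof}[Proof of Theorem~\ref{thm:Upper} for $\Delta=2k$]
Split each vertex $v$ of $G$ into a vertex $v^+$ carrying its high half-edges and a vertex $v^-$ carrying its low half-edges. The resulting graph is $k$-regular. Order it by Lemma~\ref{lem:Order}, and let $x_v$ and $y_v$ be the ranks of $v^+$ and $v^-$. Since $\frac{k-2}{2k-2}=\frac12-\frac1{\Delta-2}$, Lemma~\ref{lem:Draw} gives the result.
\end{proof}

\section{Odd Degree: Proof of Theorem~\ref{thm:Upper}}
\label{sec:Odd}

Let $\Delta=2k+1\geq5$, and let $n$ be the number of vertices of the regular graph $G$. Put
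$$R=\lceil\sqrt{\log n}\,\rceil,\qquad q=\lceil n^{1/((2\Delta-4)R)}\rceil=2^{O(R)},\qquad\ell=\Delta R.$$
Then $n\leq q^{(2\Delta-4)R}\leq2^{O(R)}n$. By Lemma~\ref{lem:Draw}, it suffices to find keys of width $2^{O(R)}q^{(\Delta-4)R}$.

We give each half-edge a random string in $\Z_q^\ell$, so that along each edge the difference of the two strings is predictable in about $4R$ positions. The new feature is that the first $R$ digits of $y_v$ are used to correct digits of $x_v$ in the middle key $x_v+y_v$.

\subsection*{Pieces}
Form a graph $H$ by splitting each vertex $v$ into two \emph{nodes}: $v^+$ carries the high and middle half-edges, and $v^-$ carries the low ones. Label the middle half-edges $0$. Label the others from $[k]$ so that two half-edges at the same node, or on the same edge, get different labels. This is possible by K\"onig's edge-colouring theorem, because these half-edges form a bipartite graph of maximum degree $k\geq2$ between the nodes and the edges.

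For $0\leq j\leq k$, let $H_j$ be the spanning subgraph of $H$ formed by the edges having a half-edge labelled $j$. Each node carries at most one such half-edge, so each component of $H_j$ has at most one cycle. Call an edge \emph{ordinary}, \emph{single} or \emph{double} according as it has zero, one or two middle half-edges. An ordinary edge lies in two of $H_1,\dots,H_k$. A single edge lies in $H_0$ and in one of $H_1,\dots,H_k$. A double edge lies only in $H_0$.

We cut these subgraphs by Baker's layering technique \cite{Baker}. Root each component of $H_j$. For $i\in[R]$, delete the edges joining a node at distance $d$ from its root to one at distance $d+1$, for all $d\equiv i\pmod R$. The remaining components are the \emph{$(j,i)$-pieces}. Each edge of $H_j$ is deleted for at most one $i$. A piece consists of at most two subtrees of a breadth-first search tree, each of height less than $R$, and at most one further edge. So it has diameter $O(R)$.

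A $(0,i)$-piece with $\nu$ nodes has at least $\nu-1$ edges. Each of these has a middle half-edge, and distinct middle half-edges lie at distinct nodes $v^+$. Hence
\begin{equation}
\label{eq:One}
\#\{\text{nodes $v^-$ of the piece}\}+\#\{\text{double edges of the piece}\}\leq1.
\end{equation}

\subsection*{Strings}
Name the $\ell$ positions $(0,1),\dots,(0,R)$, followed by the triples $(j,i,s)\in[k]\times[R]\times[2]$ in lexicographic order. In both cases we call $i$ the \emph{index} of the position. All the variables $\xi,\zeta,\eta$ below are independent and uniform in $\Z_q$, and pieces belonging to different pairs $(j,i)$ are regarded as different.

For $j\geq1$, give each $(j,i)$-piece $P$ two variables $\xi_P^1,\xi_P^2$. Each node of $P$ gets the digit $\xi_P^s$ in position $(j,i,s)$. Fix a linear order of the $(j,i)$-pieces. For an edge $e$ of $H$ with ends $a$ and $b$, lying in the $(j,i)$-pieces $P$ and $Q$ respectively, define
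$$\big(D_{j,i}(a,b),\,s_{j,i}(a,b)\big)=
\begin{cases}
(\xi_Q^1-\xi_P^1,\,1)&\text{if }P<Q,\\
(\xi_Q^2-\xi_P^2,\,2)&\text{if }P>Q,\\
(\zeta_{e,j,i},\,1)&\text{if }P=Q.
\end{cases}$$
We use two variables per piece so that no expression $D$ is formally the negative of another.

For each single edge $e$ choose $j(e)\in[k]$ with $e\notin H_{j(e)}$, and for each double edge put $j(e)=1$. If the middle half-edge of $v$ belongs to the edge $e=v^+b$, put
$$D_v^i=D_{j(e),i}(v^+,b),\qquad p_v^i=\big(j(e),\,i,\,s_{j(e),i}(v^+,b)\big).$$
Note that $p_v^1<\dots<p_v^R$.

All nodes of a $(0,i)$-piece $P$ get the same digit in position $(0,i)$, namely
\begin{itemize}
\item $D_v^i$, if $P$ contains a node $v^-$;
\item $D_{2,i}(a,b)$, if $P$ contains a double edge, oriented from $a$ to $b$;
\item a new variable $\eta_P$, otherwise.
\end{itemize}
This is well defined by \eqref{eq:One}.

Every node now has a string. A high or low half-edge gets the string of its node. The middle half-edge of $v$ gets the string of $v^+$ with $D_v^i$ added, modulo $q$, in position $p_v^i$ for every $i\in[R]$. Thus each oriented edge has a random cell $(X,Y)$.

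\begin{lemma}
\label{lem:Balanced}
The cell of every edge is balanced.
\end{lemma}

\begin{proof}
First let $p=(j,i,s)$. Adding $1$ to $\xi_P^s$ for all $(j,i)$-pieces $P$ preserves the joint distribution of the variables and changes no expression $D$. So it adds $1$ to both $X_p$ and $Y_p$, and changes no other digit.

Now let $p=(0,i)$. The digits $X_p,Y_p$ involve only variables with index $i$, so they are independent of the past. Each is a single variable or a difference of two variables, and so is uniform. If they involve the same set of variables, then they are equal, by the definition of $D$. Otherwise one of them involves, with coefficient $\pm1$, a variable missing from the other, and they are independent. In both cases their joint distribution is invariant under adding $(1,1)$.
\end{proof}

Call a position $p$ with index $i$ \emph{tight} for an edge if one of the two identities
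$$Y_p-X_p=0,\qquad\text{or}\qquad Y_p-X_p=X_{(0,i)}\ \text{ with }p>(0,i),$$
holds for all values of the variables. In either case the past determines the difference.

\begin{lemma}
\label{lem:Tight}
Every edge has at least $4R-8$ tight positions.
\end{lemma}

\begin{proof}
Let $e$ be an edge. For all but at most two $i\in[R]$, it is an edge of a $(j,i)$-piece for every $j$ with $e\in H_j$. We find four tight positions with each such index $i$.

If $e$ is ordinary, then $(j,i,1)$ and $(j,i,2)$ are tight for both $j$ with $e\in H_j$.

Let $e$ be single, with its middle half-edge at $v$. Then $(0,i)$ is tight, and so are $(j,i,1)$ and $(j,i,2)$ for the $j\geq1$ with $e\in H_j$. If the ends of $e$ lie in different $(j(e),i)$-pieces, then adding $D_v^i$ makes the two digits in position $p_v^i$ equal. If they lie in the same piece, then $(j(e),i,2)$ is tight.

Let $e$ be double, oriented from $a$ to $b$. Again $(0,i)$ is tight. If $a$ and $b$ lie in different $(1,i)$-pieces, then $s_{1,i}(a,b)\neq s_{1,i}(b,a)$, so the two ends correct different positions, and both $(1,i,1)$ and $(1,i,2)$ are tight. The same two positions are tight if $a$ and $b$ lie in one $(1,i)$-piece, since both ends then add $\zeta_{e,1,i}$ in position $(1,i,1)$. Finally, let $p=(2,i,s_{2,i}(a,b))$. If $a$ and $b$ lie in one $(2,i)$-piece, then $Y_p-X_p=0$. Otherwise $Y_p-X_p=D_{2,i}(a,b)=X_{(0,i)}$.
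\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper} for $\Delta=2k+1$]
The cell of an edge depends only on variables of pieces and edges within distance $O(R)$ of it in $G$. So it shares variables with the cells of $2^{O(R)}$ edges. Let $\lambda(\gamma)$ be the number of edges with cell $\gamma$. There are $q^{2\ell}=2^{O(R^2)}$ cells. By Lemma~\ref{lem:Chernoff}, with $h$ a large multiple of $R^2$, we can fix the variables so that
$$\lambda(\gamma)\leq6\,\E\lambda(\gamma)+2^{O(R)}\qquad\text{for every cell }\gamma.$$

Divide the edges into at most $3^\ell$ types, according to which positions are tight and by which identity. An antichain of edges of one type meets an antichain $\A$ of cells. By Lemmas~\ref{lem:Cells}(b) and~\ref{lem:Tight}, $|\A|\leq2^\ell q^{\ell-4R+8}$. By Lemmas~\ref{lem:Cells}(a) and~\ref{lem:Balanced}, the number of edges in the antichain is at most
$$\sum_{\gamma\in\A}\lambda(\gamma)\leq3\Delta n\,(2/q)^\ell+2^{O(R)}|\A|\leq2^{O(R)}q^{(\Delta-4)R}.$$
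Summing over the types, the pairs of strings have width at most $2^{O(R)}q^{(\Delta-4)R}$.

It remains to turn strings into keys. Renumber the positions $1,\dots,\ell$, and let $v^\pm_p\in\{0,\dots,q-1\}$ be the digits of the node $v^\pm$. By construction, $v^-_i=D_v^i$ for $i\leq R$. With $B=4q$, put
$$x_v=\sum_{p=1}^{\ell}v_p^+B^{-p},\qquad y_v=\sum_{i=1}^Rv_i^-B^{-p_v^i}+\sum_{p=R+1}^{\ell}v_p^-B^{-\ell-p}.$$
The \emph{shape} of $v$ consists of the positions $p_v^1,\dots,p_v^R$ and the set of those $i$ for which $v^+_{p_v^i}+v_i^-\geq q$ as integers. There are at most $k4^R$ shapes.

In base $B$, the numbers $x_v$ and $y_v$ display the digits of $v^+$ and $v^-$ in their original order, in places determined by the shape. No carries occur in the sum $x_v+y_v$. Its first $\ell$ digits are those of the middle string, increased by $q$ in places determined by the shape. Therefore, among half-edges of one kind (low, middle or high) at vertices of one shape, a strictly smaller string has a strictly smaller key.

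Divide the edges into $2^{O(R)}$ classes by the kinds and shapes at their two ends. Within a class, an antichain for the keys is an antichain for the strings. So the pairs of keys have width at most
$$2^{O(R)}q^{(\Delta-4)R}\leq n^{1/2-1/(\Delta-2)}\,2^{O(\sqrt{\log n})},$$
and Lemma~\ref{lem:Draw} completes the proof.
\end{proof}

We leave open whether $O(n^{1/2-1/(\Delta-2)})$ layers suffice for odd $\Delta$, and in particular whether $O(n^{1/6})$ layers suffice for maximum degree five.

\end{document}
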